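\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}
\title[Exact volume Liouville criteria]{Exact Volume Criteria for Quasilinear Liouville Theorems in the Full Range of Reaction Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B53; Secondary 35J92, 35K92, 58J35}
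\keywords{Liouville theorems, $p$-Laplacian, volume growth, Fujita phenomenon, weak maximum principle}

\begin{document}
\begin{abstract}
For every $p>1$ we determine all nondecreasing functions $v$ such that the volume bound $V_o(R)\le v(R)$ on a complete manifold excludes positive solutions of $-\Delta_pu\ge u^q$, $q\in\R$. We do the same for nonzero global solutions of $u_t-\Delta_pu\ge u^q$, $q>1$, that stay bounded on finite time intervals. For $q>p-1$ the integral tests of Qin and Sun turn out to be necessary as well as sufficient. For $q=p-1$ the condition is $\liminf e^{-pR}v(R)=0$. For $q<p-1$ the elliptic condition is divergence of $\int^\infty(R/\log v)^{1/(p-1)}\dd R$, while the parabolic condition is $v(R)=O(R^{pq/(p-1-q)})$. We also extend Grigor'yan's volume test for the weak maximum principle to the $p$-Laplacian.
\end{abstract}
\maketitle

\section{Introduction}
Volume growth alone can rule out supersolutions of nonlinear equations on a complete manifold. We study this effect for
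\begin{align}
 -\Delta_pu&\ge u^q\quad\text{on }M,\label{eq:E}\\
 u_t-\Delta_pu&\ge u^q\quad\text{on }M\times(0,\infty),\label{eq:P}
\end{align}
where $p>1$ and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Qin and Sun~\cite{QS} recently found curvature-free integral tests for both inequalities when $q>p-1$. Two questions remain: whether these tests can be weakened for some irregular volume function, and what replaces them when $q\le p-1$. We answer both by giving, for each pair $(p,q)$, a necessary and sufficient condition on the volume bound.

\subsection{Elliptic background}
Let $V(R)=V_o(R)$ be the volume of the ball $B_R$ of radius $R$ about $o\in M$. For $p=2$ and $q>1$, Grigor'yan and Sun~\cite{GS14} identified the critical power and the critical logarithmic factor of $V$. Grigor'yan, Sun and Verbitsky~\cite{GSV} conjectured an integral test. For all $q>p-1$, such a test was proved on graphs by Gu, Hao, Huang and Sun~\cite{GHHSp} and on manifolds in~\cite{QS}. Its sharpness has been checked on models whose volume is a power times finitely many iterated logarithms~\cite{QS,QSX}.

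For $q\le p-1$, the conditions of Sun, Xiao and Xu~\cite{SXX} were improved by Qin, Sun and Xiao~\cite{QSX} to
\[
 \liminf_{R\to\infty}R^{-1}\log V(R)<p\quad(q=p-1),\qquad
 \liminf_{R\to\infty}R^{-p}\log V(R)=0\quad(q<p-1).
\]
In the second range they construct solutions when $\log V\sim R^p(\log R)^\beta$ with $\beta>p-1$, and they leave the intermediate growth open. This range is related to the weak maximum principle at infinity, which holds for $\Delta_p$ if $\liminf R^{-p}\log V<\infty$, by Pigola, Rigoli and Setti~\cite{PRS05}. For $p=2$ that principle is equivalent to stochastic completeness~\cite{PRS03}, so it follows from Grigor'yan's test $\int^\infty R\dd R/\log V=\infty$~\cite{Gri}. Grigor'yan's method was recently adapted by S\"urig~\cite{Sur} to conservation of mass for nonlinear diffusion.

\subsection{Parabolic background}
The study of \eqref{eq:P} goes back to Fujita~\cite{Fuj}. On general manifolds, pointwise volume conditions are due to Mastrolia, Monticelli and Punzo~\cite{MMP}, and the integral test is due to Qin and Sun~\cite{QS}. Both concern $q>\max\{1,p-1\}$. For $p=2$ on graphs, the integral test and a converse under a heat-kernel bound appear in~\cite{GHHSf}. Global existence for $q>p-1$ under Sobolev inequalities was proved in~\cite{GMP23}.

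For $1<q<p-1$ the closest results concern the porous medium analogue. There, global solutions exist under negative curvature or under Sobolev and Poincar\'e inequalities~\cite{GMuP,GMP21}. We know of no earlier volume criterion for \eqref{eq:P} in the range $1<q\le p-1$.

\subsection{Results and solution classes}
All manifolds are smooth, connected, complete, noncompact and without boundary. We write $\mu$ for the volume measure, $r=d(o,\cdot)$, and
\[
 \delta=p-1.
\]
A \emph{positive supersolution} of \eqref{eq:E} is a function $u\in W^{1,p}_\loc(M)$ with $u>0$ a.e.\ and $u^q\in L^1_\loc(M)$ that satisfies \eqref{eq:E} in distributions. A \emph{global supersolution} of \eqref{eq:P} is a function
\[
 0\le u\in L^q_\loc(M\times(0,\infty))\cap L^p_\loc((0,\infty);W^{1,p}_\loc(M))
\]
that satisfies \eqref{eq:P} in distributions. These are the classes of~\cite{QS}. We call $u$ \emph{bounded in finite time} if $u\in L^\infty(M\times(0,T))$ for all $T$.

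Fix $n\ge2$ and a nondecreasing function $v:(0,\infty)\to(0,\infty)$; no regularity of $v$ is assumed. Let $\cM(v)$ be the class of $n$-manifolds with $V_o(R)\le v(R)$ for some $o$ and all large $R$.

\begin{theorem}[Elliptic criterion]\label{thm:E}
Let $p>1$ and $q\in\R$. No manifold in $\cM(v)$ carries a positive supersolution of \eqref{eq:E} if and only if
\begin{align}
 &\int^\infty\frac{R^{pq/\delta-1}}{v(R)^{(q-\delta)/\delta}}\dd R=\infty&&\text{when }q>\delta,\label{eq:E1}\\
 &\liminf_{R\to\infty}e^{-pR}v(R)=0&&\text{when }q=\delta,\label{eq:E2}\\
 &\int^\infty\Big(\frac R{\log(2+v(R))}\Big)^{1/\delta}\dd R=\infty&&\text{when }q<\delta.\label{eq:E3}
\end{align}
\end{theorem}

\begin{theorem}[Parabolic criterion]\label{thm:P}
Let $p>1$ and $q>1$. No manifold in $\cM(v)$ carries a nonzero global supersolution of \eqref{eq:P} that is bounded in finite time if and only if
\begin{align}
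 &\int^\infty\frac{R^{p-1}}{v(R)^{q-\delta}}\dd R=\infty&&\text{when }q>\delta,\label{eq:P1}\\
 &\liminf_{R\to\infty}e^{-pR}v(R)=0&&\text{when }q=\delta,\label{eq:P2}\\
 &\limsup_{R\to\infty}R^{-pq/(\delta-q)}v(R)<\infty&&\text{when }q<\delta.\label{eq:P3}
\end{align}
Conditions \eqref{eq:P1} and \eqref{eq:P2} exclude all nonzero global supersolutions, bounded or not.
\end{theorem}

For $q\le1$, positive solutions of $y'=y^q$ are global, so there is no parabolic Liouville theorem. The sufficiency of \eqref{eq:E1} and \eqref{eq:P1}, in the unrestricted classes above, is \cite[Theorems 7.1 and 8.1]{QS}, and we quote it. The other ten implications are proved here. The two main ones have stronger forms.

\begin{theorem}[Weak maximum principle]\label{thm:W}
Suppose that $V$ satisfies \eqref{eq:E3}, and let $w\in W^{1,p}_\loc(M)$ be bounded below. Then there are no $c_0>0$ and $s>\essinf w$ such that $-\Delta_pw\ge c_0$ on $\{w<s\}$.
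\end{theorem}

The last inequality is tested with nonnegative, bounded, compactly supported $W^{1,p}$ functions that vanish on $\{w\ge s\}$. For $p=2$ the theorem is known from~\cite{Gri,PRS03}.

\begin{theorem}[Blow-up below the homogeneous exponent]\label{thm:B}
Let $1<q<\delta$, and let $u$ be a nonzero global supersolution of \eqref{eq:P}. If $V(R)=O(R^{pq/(\delta-q)})$, then for all $t$ in a set of infinite measure,
\[
 \mu\{x:u(x,t)>\ell\}=\infty\quad\text{for every }\ell>0.
\]
If $V(R)=O(R^{p(q-1)/(\delta-q)})$, no such $u$ exists.
\end{theorem}

Under the first bound, therefore, no nonzero nonnegative solution of the Cauchy problem for $u_t=\Delta_pu+u^q$ can remain in $L^\infty(M)$, or in any $L^s(M)$, for all time. As $q$ decreases through $p-1$, the parabolic threshold passes from polynomial to exponential and back to polynomial. Unlike \eqref{eq:P1}, condition \eqref{eq:P3} tolerates no unbounded factor, however slowly it grows.

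\subsection{The mechanism}
When $q<\delta$, H\"older's inequality no longer controls diffusion by reaction, and the method of~\cite{QS} does not apply. We truncate $u$ instead. Below a level $L$, reaction dominates diffusion on the length scale $\rho\approx L^{(\delta-q)/p}$, so a truncated mass is almost monotone in time. Condition \eqref{eq:P3} says that $V(\rho)\le CL^q$. An ordinary differential inequality, in the spirit of Kaplan~\cite{Kap}, then shows that if $u$ lingers near the level $L$ on a fixed ball, a large volume rises above that level. Two capacities, one to sum over the levels and one to discard regions behind very thin necks, give the exact endpoint. For Theorem~\ref{thm:W} we borrow Grigor'yan's induction from large balls to small ones, with the value of $w$ in the role of time.

Section~2 collects the energy inequalities. Sections~3 and~4 treat the elliptic and parabolic problems for $q<\delta$, and Section~5 treats $q=\delta$. Section~6 proves necessity in all cases and states what remains open.

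\section{Energy inequalities and truncated masses}
Spatial integrals are taken with respect to $\mu$. Inequalities for time derivatives hold in distributions on $(0,\infty)$.

Let $\psi\ge0$ satisfy $\psi'<0$ wherever $\psi>0$. Put $e_\psi=\psi^p|\psi'|^{-\delta}$, with $e_\psi=0$ where $\psi=0$. Young's inequality gives
\begin{equation}\label{eq:young}
 p\,\psi X^\delta Y\le\kappa|\psi'|X^p+(\delta/\kappa)^\delta e_\psi Y^p\qquad(X,Y\ge0,\ \kappa>0).
\end{equation}

\begin{lemma}\label{lem:energy}
Let $u$ be a global supersolution. Let $\psi\in C^1([0,\infty))$ be as above, with $\psi'$ and $e_\psi$ bounded, and put $\Psi(s)=\int_0^s\psi$. If $\eta\in W^{1,p}(M)$ has compact support, $0\le\eta\le1$, and $0<\kappa\le1$, then
\[
 \frac{\dd}{\dd t}\int\Psi(u)\eta^p\ge\int\big[\psi(u)u^q+(1-\kappa)|\psi'(u)||\nabla u|^p\big]\eta^p-\Big(\frac\delta\kappa\Big)^{\delta}\int e_\psi(u)|\nabla\eta|^p.
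\]
\end{lemma}
\begin{proof}
We regularize as in \cite[Section 8.3]{QS}. Put $\mathcal A=|\nabla u|^{p-2}\nabla u$ and denote forward Steklov averages by a subscript $h$. Then $\partial_tu_h-\operatorname{div}\mathcal A_h\ge(u^q)_h$, with $\partial_tu_h\in L^1_\loc$. We may therefore test with the bounded function $\psi(u_h)\eta^p\chi(t)$, where $0\le\chi\in C_c^\infty(0,\infty)$, and move the time derivative onto $\chi$.

Locally, $\nabla u_h\to\nabla u$ in $L^p$, $\mathcal A_h\to\mathcal A$ in $L^{p/\delta}$, and $u_h\to u$, $(u^q)_h\to u^q$ in $L^1$. Along a subsequence, $\psi(u_h)$ and $\psi'(u_h)$ converge boundedly a.e. Let $h\to0$, and apply \eqref{eq:young} with $X=\eta|\nabla u|$ and $Y=|\nabla\eta|$.
\end{proof}

For $0<\sigma<\delta$ and $L>0$, set
\[
 \theta=1-\sigma/\delta,\qquad\psi_L(s)=\big(1-(s/L)^\theta\big)_+^2,\qquad\Psi_L(s)=\int_0^s\psi_L\le\min\{s,L\}.
\]
On $(0,L/2]$ we have $\psi_L\ge c$ and $|\psi_L'|\ge c/L$.

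\begin{lemma}\label{lem:trunc}
For every global supersolution $u$ and every $\eta\in W^{1,p}(M)$ with $0\le\eta\le1$,
\[
 \frac{\dd}{\dd t}\int\Psi_L(u)\eta^p\ge\int\big[\psi_L(u)u^q+\tfrac12|\psi_L'(u)||\nabla u|^p\big]\eta^p-C_0L^{\delta-\sigma}\int\psi_L(u)u^\sigma|\nabla\eta|^p.
\]
Here $C_0=C_0(p,\sigma)$, and the gradient term is zero on $\{u=0\}$.
\end{lemma}
\begin{proof}
With $z=s/L$ we have
\[
 e_{\psi_L}(s)=(2\theta)^{-\delta}L^\delta z^\sigma(1-z^\theta)_+^{p+1}\le(2\theta)^{-\delta}L^{\delta-\sigma}s^\sigma\psi_L(s).
\]
Apply Lemma~\ref{lem:energy} with $\kappa=1/2$ to $\psi_L(\cdot+\eps)$ and to $\eta$ times a distance cutoff. Let $\eps\to0$, and then remove the cutoff. Fatou's lemma handles the gradient term. The other functions of $u$ that occur are bounded, so the remaining terms converge.
\end{proof}

We also use the Poincar\'e inequality in the following form. If $\Omega$ is a bounded connected smooth domain and $f\in W^{1,p}(\Omega)$ vanishes on a set of measure at least $\alpha>0$, then $\|f\|_{L^p(\Omega)}\le C(\Omega,\alpha)\|\nabla f\|_{L^p(\Omega)}$. In particular, $f$ has an extension $\tilde f$ to $M$ with
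\begin{equation}\label{eq:ext}
 \|\tilde f\|_{W^{1,p}(M)}\le C(\Omega,\alpha)\|\nabla f\|_{L^p(\Omega)}.
\end{equation}

\section{Proof of the elliptic criterion for \texorpdfstring{$q<p-1$}{q<p-1}}
We first prove Theorem~\ref{thm:W}. Suppose that it fails. After an affine change of $w$, we have $\essinf w=0$ and $-\Delta_pw\ge c_0$ on $\{w<1\}$. Write $F(R,t)=\mu(B_R\cap\{w<t\})$.

\subsection{An estimate for sublevel sets}
We claim that for $R\ge1$, $\lambda\ge4$ and $0\le t<t+\tau\le3/4$,
\begin{equation}\label{eq:step}
 F(R,t+\tau)\le Ce^{\lambda\tau}\Big(e^{-c_1\lambda^{\delta/p}R}\,V(2R)+\lambda^pF(2R,t)\Big),
\end{equation}
where $C$ and $c_1$ depend only on $p$ and $c_0$.

Let $\psi(s)=(e^{-\lambda(s-t)}-e^{-\lambda(1-t)})_+$ for $s\ge t$, and continue $\psi$ linearly with slope $-\lambda$ on $[0,t]$. Then $\psi$ is Lipschitz and vanishes on $[1,\infty)$, and
\[
 e_\psi(s)\le\lambda^{-\delta}\big(\psi(s)+(1+\lambda)^p\ind_{\{s<t\}}\big).
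\]
Define $c_1$ by $(2\delta)^\delta c_1^p=c_0/2$, put $\beta=c_1\lambda^{\delta/p}$, and take $\eta=(e^{-\beta(r-R)_+}-e^{-\beta R})_+$. This function vanishes outside $B_{2R}$, is at least $1-e^{-c_1}$ on $B_R$, and satisfies
\[
 |\nabla\eta|\le\beta,\qquad|\nabla\eta|^p\le2^\delta\beta^p(\eta^p+e^{-p\beta R}).
\]
Test with $\psi(w)\eta^p$ and use \eqref{eq:young} with $\kappa=1$:
\[
 c_0\int\psi(w)\eta^p\le\delta^\delta\int e_\psi(w)|\nabla\eta|^p
 \le\frac{c_0}2\int\psi(w)\eta^p+Ce^{-\beta R}V(2R)+C\lambda^pF(2R,t).
\]
Since $\psi\ge(1-e^{-1})e^{-\lambda\tau}$ on $[0,t+\tau]$, this proves \eqref{eq:step}.

\subsection{Selection of scales and downward induction}
Put $H_k=\max\{\log(2+V(2^{k+1})),2^{kp}\}$. Monotonicity of $V$ and \eqref{eq:E3} give $\sum_k(2^{kp}/H_k)^{1/\delta}=\infty$. Group the indices $k$ according to the interval $[2^j,2^{j+1})$ that contains $H_k$. Each group is finite, and its sum is at most a constant times its last term. Keep only these last terms, and among them keep those with $j$ of a parity for which the series still diverges. We obtain radii $R_i\ge1$ and numbers $h_i$ with
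\[
 R_{i+1}\ge2R_i,\qquad h_{i+1}\ge2h_i,\qquad h_i\ge\max\{\log V(2R_i),R_i^p\},\qquad\sum_i(R_i^p/h_i)^{1/\delta}=\infty.
\]
Set
\[
 \lambda_i=\Big(\frac{3h_i}{c_1R_i}\Big)^{p/\delta},\qquad
 \tau_i=\frac{\vartheta h_i}{\lambda_i}=\vartheta\Big(\frac{c_1}3\Big)^{p/\delta}\Big(\frac{R_i^p}{h_i}\Big)^{1/\delta},
\]
where $\vartheta\in(0,1/2]$ is so small that $\tau_i\le1/4$ for all $i$. Then $\sum\tau_i=\infty$, $\lambda_i\to\infty$ and $\lambda_i\le Ch_i^{p/\delta}$.

Suppose that $i$ is large, $t+\tau_i\le3/4$, and $F(R_{i+1},t)\le e^{-h_{i+1}}$. By \eqref{eq:step},
\[
 F(R_i,t+\tau_i)\le Ce^{h_i/2}(1+\lambda_i^p)e^{-2h_i}\le e^{-h_i}.
\]
Given a large $i_0$, choose $i_1$ with $\tau_{i_0}+\dots+\tau_{i_1}\in[1/2,3/4]$. Starting from $F(R_{i_1+1},0)=0$ and descending to $i_0$, we find $F(R_{i_0},1/2)\le e^{-h_{i_0}}$. Letting $i_0\to\infty$ gives $w\ge1/2$ a.e., which contradicts $\essinf w=0$. Theorem~\ref{thm:W} is proved.

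\subsection{Sufficiency of \eqref{eq:E3}}
Let $u$ be a positive supersolution with $q<\delta$. If $q\le0$, then $u^q$ is bounded below by a positive constant on $\{u<1+\essinf u\}$, contrary to Theorem~\ref{thm:W}. If $q>0$, the weak Harnack inequality~\cite{Tru} shows that $u$ is locally bounded away from zero. Testing with $u^{-q}\zeta$, $\zeta\ge0$, then shows that $w=u^{1-q/\delta}$ satisfies $-\Delta_pw\ge(1-q/\delta)^\delta$ on $M$. This again contradicts Theorem~\ref{thm:W}.

\section{Proof of the parabolic criterion for \texorpdfstring{$1<q<p-1$}{1<q<p-1}}
We prove Theorem~\ref{thm:B}, which contains the sufficiency of \eqref{eq:P3}. Let $u$ be a nonzero global supersolution, and assume
\[
 V(R)\le CR^D\quad(R\ge1),\qquad D=\frac{pq}{\delta-q}.
\]
We discard the null set of times at which $u(t)\notin W^{1,p}_\loc$. Unless stated otherwise, constants are independent of $k$, $t$, $T$ and $R$.

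\subsection{Levels, weights and dissipation}
Use Lemma~\ref{lem:trunc} with $\sigma=q$. Put $A=D+1$ and fix $K\ge1$ with $C_02^\delta(A/p)^pK^{-p}\le1/2$. For integers $k\ge0$ define
\[
 L_k=2^k,\qquad\rho_k=KL_k^{(\delta-q)/p},\qquad\phi_k=\max\{1,r/\rho_k\}^{-A}.
\]
Then $|\nabla\phi_k^{1/p}|\le A\phi_k^{1/p}/(p\rho_k)$. Summation over dyadic annuli gives
\begin{equation}\label{eq:W}
 \int\phi_k\le C\rho_k^D\le CL_k^q.
\end{equation}

Fix a geodesic ball $B\subset B_1$ about $o$ whose radius is less than the injectivity radius at $o$. A \emph{weight of level $k$} is a function $\omega=\xi^p\phi$, where
\[
 \phi\in\{1,\phi_k\},\qquad0\le\xi\le1,\qquad\xi=1\text{ on }B,\qquad\xi\phi^{1/p}\in W^{1,p}(M).
\]
Its dissipation and its error are
\[
 \cP_k[\omega](t)=\int_{\{u(t)\le L_k/2\}}\Big(\rho_k^p\Big|\frac{\nabla u}{L_k}\Big|^p+\Big(\frac u{L_k}\Big)^q\Big)\omega,\qquad
 \mathcal E_k[\omega]=\rho_k^p\int|\nabla\xi|^p\phi.
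\]
Take $\eta=\xi\phi^{1/p}$ in Lemma~\ref{lem:trunc}. By the choice of $K$, the contribution of $\nabla\phi$ is absorbed by half of the reaction term. Hence
\begin{equation}\label{eq:mass}
 \frac{\dd}{\dd t}\Big(L_k^{-q}\int\Psi_{L_k}(u)\,\omega\Big)\ge c\,\cP_k[\omega]-C\mathcal E_k[\omega].
\end{equation}

Let $a(t)$ be the least median of $u(t)$ on $B$. Each of the sets $\{u(t)\ge a(t)\}$ and $\{u(t)\le a(t)\}$ fills at least half of $B$. Put
\[
 X_k=\{t:L_k/8\le a(t)<L_k/4\}.
\]

\begin{lemma}\label{lem:pos}
For each $k$, the set $\{t:a(t)<L_k/8\}$ has finite measure.
\end{lemma}
\begin{proof}
In this proof constants may depend on $k$ and $u$; write $L=L_k$. For $\omega=\phi_k$ the error in \eqref{eq:mass} vanishes. Thus $\int\Psi_L(u)\phi_k$ is bounded and essentially nondecreasing, and $\int_0^\infty\cP_k[\phi_k]\dd t<\infty$. Since $u\ne0$, there is $m>0$ such that $\int\min\{u,L\}\phi_k\ge2m$ for a.e.\ large $t$. Choose a bounded connected smooth domain $\Omega\supset B$ with $L\int_{M\setminus\Omega}\phi_k\le m$.

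For any $\eps>0$, we have $\cP_k[\phi_k](t)\le\eps$ outside a set of finite measure. At such large times, H\"older's inequality gives $\int_{\Omega\cap\{u\le L/2\}}u\phi_k\le C\eps^{1/q}\le m/2$, provided $\eps$ is small. Therefore $\mu(\Omega\cap\{u>L/2\})\ge m/(2L)$. The Poincar\'e inequality now gives $\int_\Omega(L/2-u)_+^p\le C\eps$. For small $\eps$, this forces $a(t)\ge L/4$.
\end{proof}

\subsection{The capacity of the fixed ball}
For $R\ge1$ let
\[
 \Gamma(R)=\inf\Big\{\int\big(R^p|\nabla\xi|^p+|\xi|^p\big):\ \xi\in W^{1,p}(M),\ \xi=1\text{ on }B\Big\}.
\]
This is a rescaled resolvent capacity, of the kind used on graphs in~\cite{GHHSf}. The function $\Gamma$ is nondecreasing and $\Gamma(R)/R^p$ is nonincreasing, so $\Gamma$ is continuous. Also $\Gamma\ge\mu(B)$, and the infimum may be restricted to $0\le\xi\le1$.

\begin{lemma}\label{lem:lower}
If $t\in X_k$ and $\omega$ is a weight of level $k$, then $\Gamma(\rho_k)\le C\cP_k[\omega](t)+C\mathcal E_k[\omega]$.
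\end{lemma}
\begin{proof}
Let $f=b(u/L_k)$, where $b$ equals one on $[1/8,1/4]$, vanishes outside $(1/16,1/2)$, and is linear in between. Then
\[
 \int(\rho_k^p|\nabla f|^p+f^p)\omega\le C\cP_k[\omega].
\]
The function $1-f$ is the sum of two Sobolev functions, one vanishing on $\{u\ge L_k/8\}$ and the other on $\{u\le L_k/4\}$. Each vanishes on half of $B$. By \eqref{eq:ext}, the restriction of $1-f$ to $B$ has an extension $g$ with $\|g\|_{W^{1,p}(M)}\le C\|\nabla f\|_{L^p(B)}$. The function $f\xi\phi^{1/p}+g$ equals one on $B$. Inserting it into the definition of $\Gamma(\rho_k)$ proves the lemma.
\end{proof}

For $R\ge\rho_k$, take $\phi=1$ and a function $\xi$ that attains $\Gamma(R)$ up to a factor two. Then $\int\omega\le2\Gamma(R)$ and $\mathcal E_k[\omega]\le2(\rho_k/R)^p\Gamma(R)$. Integrating \eqref{eq:mass} over $(0,T)$ and using Lemma~\ref{lem:lower}, we get
\begin{equation}\label{eq:cheap}
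 |X_k\cap(0,T)|\le C\frac{\Gamma(R)}{\Gamma(\rho_k)}\Big(L_k^{1-q}+T\Big(\frac{\rho_k}R\Big)^p\Big).
\end{equation}

Let $\nu(k)$ be the least integer $\nu\ge1$ with $\Gamma(\rho_k)\le2^\nu$, so that $\Gamma(\rho_k)\ge c2^{\nu(k)}$. For each value $\nu$ that occurs, put $R_\nu=\sup\{R:\Gamma(R)\le2^\nu\}\in[1,\infty]$. Call $k$ \emph{flat} if $\rho_k\le R_{\nu(k)}/\nu(k)$, and \emph{steep} otherwise.

Since the $\rho_k$ grow geometrically, the flat indices with $\nu(k)=\nu$ satisfy $\sum(\rho_k/R_\nu)^p\le C\nu^{-p}$. Use \eqref{eq:cheap} with $R=R_{\nu(k)}$, or let $R\to\infty$ if this number is infinite. We obtain numbers $\alpha_k$ such that
\begin{equation}\label{eq:flat}
 |X_k\cap(0,T)|\le\alpha_k(1+T)\quad\text{for flat }k,\qquad\sum_{k\text{ flat}}\alpha_k<\infty.
\end{equation}
A steep index with $\nu(k)=\nu$ has $R_\nu/\nu<\rho_k\le R_\nu$. There are at most $C(1+\log\nu)$ such indices, so
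\begin{equation}\label{eq:steep}
 \sum_{k\text{ steep}}2^{-s\nu(k)}<\infty\qquad\text{for every }s>0.
\end{equation}

\subsection{Weights with a Poincar\'e inequality}
The next lemma removes, at negligible cost, the regions that are joined to $B$ only through very thin necks.

\begin{lemma}\label{lem:tie}
There are weights $\omega_k=\xi_k^p\phi_k$ of level $k$ and an exponent $N=N(p,q)$ such that $\omega_k\le\omega_{k+1}$, $\mathcal E_k[\omega_k]\le C/L_k$, and
\begin{equation}\label{eq:hardy}
 \int f^p\omega_k\le CL_k^N\int|\nabla f|^p\omega_k
\end{equation}
for every $f\in W^{1,p}_\loc(M)$ with $0\le f\le1$ that vanishes on at least half of $B$.
\end{lemma}
\begin{proof}
Put $\varphi=\max\{1,r\}^{-A}$. Then $\varphi$ is integrable and $\varphi\le\phi_k\le\rho_k^A\varphi$. Let $\lambda_k=\rho_k^{-A-p}L_k^{-1}$, and let $\xi_k$ be the unique minimizer of the strictly convex functional
\[
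 I_k(\xi)=\int(|\nabla\xi|^p+\lambda_k|\xi|^p)\varphi
\]
subject to $\xi=1$ on $B$. Truncation gives $0\le\xi_k\le1$. The inequality $I_k(\xi_k)\le I_k(1)\le C\lambda_k$ gives the bound on $\mathcal E_k$. Since $\lambda_{k+1}<\lambda_k$,
\[
 I_k(\min\{\xi_k,\xi_{k+1}\})+I_{k+1}(\max\{\xi_k,\xi_{k+1}\})\le I_k(\xi_k)+I_{k+1}(\xi_{k+1}).
\]
Uniqueness gives $\xi_k\le\xi_{k+1}$, and hence $\omega_k\le\omega_{k+1}$.

For \eqref{eq:hardy}, assume that the right side is finite, and suppose first that $f=0$ on $B$. Testing the Euler--Lagrange equation with $\xi_kf^p$ gives
\[
 \int(|\nabla\xi_k|^p+\lambda_k\xi_k^p)f^p\varphi\le p\int(f|\nabla\xi_k|)^\delta\xi_k|\nabla f|\varphi
 \le\int\big(f^p|\nabla\xi_k|^p+\delta^\delta\xi_k^p|\nabla f|^p\big)\varphi.
\]
Thus \eqref{eq:hardy} holds with the constant $\delta^\delta\rho_k^A/\lambda_k\le CL_k^N$.

In general, let $\tilde f$ be the extension \eqref{eq:ext} of $f|_B$. Apply the first case to $f_1=\min\{1,|f-\tilde f|\}$, and use $f\le f_1+|\tilde f|$, together with $\omega_k\le1$ on $M$ and $\omega_k=1$ on $B$.
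\end{proof}

From now on write $\cP_k=\cP_k[\omega_k]$. By Lemmas~\ref{lem:lower} and~\ref{lem:tie}, there is $c_2>0$ such that
\begin{equation}\label{eq:stall}
 \cP_k(t)\ge c_22^{\nu(k)}\qquad\text{for }t\in X_k\text{ and all large }k.
\end{equation}
Fix an integer $J\ge2$ and a number $\beta>0$ with
\[
 J(\delta-q)>2N,\qquad2\beta\le\delta-q,\qquad J\beta<q-1.
\]
Set $g_k=L_k^\beta$ for flat $k$, and $g_k=\min\{L_k^\beta,c_22^{\nu(k)}\}$ for steep $k$. By \eqref{eq:steep}, $\sum_kg_k^{-s}<\infty$ for every $s>0$.

\subsection{Large dissipation produces a large superlevel set}
Fix $\Lambda\ge1$ and define
\[
 H_k(t)=\int_{\{u(t)>L_k/2\}}\omega_k,\qquad
 Y_k=\{t:\cP_k(t)\ge g_k,\ H_k(t)\le\Lambda L_k^{q-1}\}.
\]

\begin{lemma}\label{lem:Y}
$|Y_k\cap(0,T)|\le C\big(\Lambda g_k^{-1}+g_k^{-(q-1)/q}+T/L_k\big)$.
\end{lemma}
\begin{proof}
Write $L=L_k$ and $y(t)=L^{-q}\int\Psi_L(u)\omega_k$. For $t\in Y_k$, the set $\{u>L/2\}$ contributes at most $\Lambda$ to $y$. H\"older's inequality and \eqref{eq:W} therefore give
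\[
 y-\Lambda\le L^{-q}\int_{\{u\le L/2\}}u\,\omega_k\le L^{-q}(L^q\cP_k)^{1/q}(CL^q)^{1-1/q}=C\cP_k^{1/q}.
\]
By \eqref{eq:mass},
\[
 y'\ge c\big(g_k+(y-\Lambda)_+^q\big)\ind_{Y_k}-C/L.
\]
Let $G(y)=\int_0^y\big(g_k+(s-\Lambda)_+^q\big)^{-1}\dd s$. Since $q>1$,
\[
 0\le G\le\Lambda/g_k+Cg_k^{-(q-1)/q},\qquad0<G'\le1/g_k\le C.
\]
Up to a null set, $y$ is the sum of a Lipschitz function and a nondecreasing function. Hence $G(y)'\ge c\ind_{Y_k}-C/L$, and integration proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $k_0$ be large, and let $E$ be the union of all $Y_k$ with $k\ge k_0$ and all flat $X_k$ with $k\ge k_0$. By \eqref{eq:flat} and Lemma~\ref{lem:Y}, we may assume that $|E\cap(0,T)|\le(1+T)/2$ for all $T$. By Lemma~\ref{lem:pos}, the times $t\notin E$ with $a(t)\ge L_{k_0}/8$ form a set of infinite measure. Fix such a time.

We have $t\in X_j$ for some $j\ge k_0$, and $j$ must be steep. By \eqref{eq:stall}, $\cP_j\ge g_j$. Since $t\notin Y_j$, the index $j$ belongs to
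\[
 \mathcal I=\{k\ge j:H_k(t)>\Lambda L_k^{q-1}\}.
\]
We claim that $\mathcal I$ is infinite. Otherwise let $k=\max\mathcal I$. For $i>k$, the condition $t\notin Y_i$ gives $\cP_i<g_i\le L_i^\beta$. As $\omega_k\le\omega_i$, it follows that
\[
 \int_{\{L_i/4<u\le L_i/2\}}\omega_k\le4^qL_i^\beta.
\]
Summing over $k<i\le Jk$, we obtain for large $k_0$
\[
 \int_{\{u>L_{Jk}/2\}}\omega_k\ge L_k^{q-1}-CL_k^{J\beta}\ge1.
\]
The function $f=\min\{1,(4u/L_{Jk}-1)_+\}$ equals one on this set. It vanishes on half of $B$, because $a(t)<L_j/4$. By \eqref{eq:hardy},
\[
 1\le\int f^p\omega_k\le CL_k^N\rho_{Jk}^{-p}\,\cP_{Jk}\le CL_k^{N-J(\delta-q-\beta)}.
\]
The last exponent is negative, so this is impossible for large $k_0$. The claim follows.

Now $\mu\{u(t)>L_k/2\}\ge H_k(t)\to\infty$ along $\mathcal I$, which proves the first assertion. Under the stronger volume bound, $H_k\le\int\phi_k\le CL_k^{q-1}$. Choosing $\Lambda$ larger than this constant makes $\mathcal I$ empty, contradicting $j\in\mathcal I$.
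\end{proof}

\section{The homogeneous reaction}
Let $q=\delta$. Consider the inequality
\begin{equation}\label{eq:gap}
 \int\zeta^p\le\int|\nabla\zeta|^p\qquad\text{for all compactly supported Lipschitz }\zeta\ge0.
\end{equation}
It forces exponential volume growth; bounds of this kind are well known, see~\cite{LW} for $p=2$. For $R\ge2$, take $\zeta=e^{-\max\{r,1\}}$ on $B_{R-1}$ and $\zeta=e^{1-R}(R-r)_+$ elsewhere. Since $|\nabla\zeta|\le\zeta$ for $1<r<R-1$, \eqref{eq:gap} gives
\[
 e^{-p}V(1)\le e^{-p(R-1)}V(R).
\]
Thus the sufficiency of \eqref{eq:E2} and \eqref{eq:P2} follows from the next proposition. Its elliptic part is \cite[Proposition 7.2]{QS}.

\begin{proposition}
If \eqref{eq:E} has a positive supersolution with $q=\delta$, or \eqref{eq:P} has a nonzero global supersolution with $q=\delta>1$, then \eqref{eq:gap} holds.
\end{proposition}
\begin{proof}
For $\psi(s)=(s+\eps)^{-\delta}$ we have $\delta^\delta e_\psi=1$. In the elliptic case, test with $\psi(u)\zeta^p$, apply \eqref{eq:young} with $\kappa=1$, and let $\eps\to0$.

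In the parabolic case we need positivity for most large times. We use the logarithmic change of time familiar from the expansion of positivity~\cite{DGV}. Put $\gamma=1/(\delta-1)$. Lemma~\ref{lem:trunc} with $\sigma=1$ gives, for a fixed cutoff $\eta$,
\[
 \frac{\dd}{\dd t}\int\Psi_L(u)\eta^p\ge-CL^\delta.
\]
Choose $\eta$ and a time $t_0$ with $\int_{\{u(t_0)>0\}}\eta^p>0$, such that $t_0$ is a Lebesgue point of these masses for all dyadic $L$. As $L\to0$, the quantity $L^{-1}\int\Psi_L(u(t_0))\eta^p$ tends to a positive limit $4\alpha$. Hence, for small dyadic $L$,
\[
 \int\Psi_L(u(t))\eta^p\ge2\alpha L\qquad\text{for a.e. }t\in(t_0,t_0+cL^{1-\delta}).
\]
Take $L$ comparable to $t^{-\gamma}$ and use $\Psi_L(s)\le\min\{s,L\}$. We find $c_3>0$ such that $\mu(\supp\eta\cap\{u(t)>c_3t^{-\gamma}\})\ge\alpha$ for a.e.\ large $t$.

The function $w(x,\tau)=e^{\gamma\tau}u(x,e^\tau)$ satisfies $w_\tau-\Delta_pw\ge w^\delta+\gamma w$. It is therefore a global supersolution, and $w(\tau)>c_3$ on a subset of $\supp\eta$ of measure at least $\alpha$ for a.e.\ large $\tau$.

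Fix $0\le\zeta\le1$ as in \eqref{eq:gap}, and a bounded connected smooth domain $\Omega$ containing the supports of $\eta$ and $\zeta$. Let $\langle\cdot\rangle$ denote the upper limit, as $T\to\infty$, of averages over $0<\tau<T$. The primitive of $\psi$ is bounded because $\delta>1$. Lemma~\ref{lem:energy}, first with $\kappa=1/2$ and a cutoff equal to one on $\Omega$, then with $\kappa=1$ and $\zeta$, gives
\[
 \Big\langle\int_\Omega|\nabla\log(w+\eps)|^p\Big\rangle\le C,\qquad
 \Big\langle\int\Big(\frac w{w+\eps}\Big)^\delta\zeta^p\Big\rangle\le\int|\nabla\zeta|^p,
\]
with $C$ independent of $\eps$. The Poincar\'e inequality for $\big(\log\frac{c_3+\eps}{w+\eps}\big)_+$ turns the first bound into $\langle\mu(\Omega\cap\{w\le\sqrt\eps\})\rangle\le C|\log\eps|^{-p}$ for small $\eps$. The second bound then gives
\[
 (1+\sqrt\eps)^{-\delta}\Big(\int\zeta^p-C|\log\eps|^{-p}\Big)\le\int|\nabla\zeta|^p.
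\]
Let $\eps\to0$.
\end{proof}

\section{Existence examples and the limits of the criteria}
It remains to prove necessity in Theorems~\ref{thm:E} and~\ref{thm:P}. In each case below the condition on $v$ is assumed to fail, so $v(R)\to\infty$.

Let $S$ be smooth and positive on $(0,\infty)$, with $S=|\mathbb S^{n-1}|r^{n-1}$ near zero. The metric
\[
 \dd r^2+(S/|\mathbb S^{n-1}|)^{2/(n-1)}g_{\mathbb S^{n-1}}
\]
makes $\R^n$ a complete model manifold with $V'=S$. If $H\ge0$ is locally Lipschitz and $H=O(V)$ near zero, then
\begin{equation}\label{eq:radial}
 U(r)=\int_r^\infty(H/S)^{1/\delta}\dd s\qquad\text{satisfies}\qquad-\Delta_pU=H'/S
\end{equation}
weakly on the whole model, provided the integral converges.

\subsection{The parabolic problem for \texorpdfstring{$1<q<p-1$}{1<q<p-1}}
Suppose that $\limsup R^{-D}v(R)=\infty$, where $D=pq/(\delta-q)$. We build a sequence of long thin tubes, each followed by a large reservoir. Each reservoir absorbs the mass produced behind it for one unit of time.

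Put $s=p/(p-2)$ and $C_s=\delta s^\delta(s-1)$. Since $\delta,q>1$, we can fix $\eps\in(0,1)$ with
\[
 \eps-\eps^\delta\ge(3\eps)^q,\qquad\eps-C_s(2\eps)^\delta\ge(2\eps)^q.
\]
Define $S$ on $[0,1]$ so that it is constant near $a_0=1$, and put $m_0=0$. Before step $j$, the function $S$ is defined on $[0,a]$, $a=a_{j-1}$, and is constant near $a$. If $j>1$, the part of $u$ already constructed is supported in $\{r\le a\}$ and bounded by $m_{j-1}$.

Let $C_j=V(a)+3+\sup_{(0,a]}V/S$. For a large $R=R_j>a+3$, set
\[
 m_j=(2^\delta C_jR^p)^{1/(\delta-q)},\qquad W=\eps^{-\delta}C_jm_j^q,\qquad a_j=R+2.
\]
Extend $S$ smoothly so that
\[
 S=1/R\text{ on }[a+1,R-1],\qquad S=W\text{ on }[R,R+2],\qquad S\ge1/R\text{ on }[a,R],\qquad\int_a^RS\le3.
\]
This is achieved by making the two transitions short. On $(0,R]$ we then have $V\le C_j$ and $V/S\le C_jR$.

Define $U$ by \eqref{eq:radial}, with $H=m_j^qV(r)$ for $r\le R$ and $H=m_j^qV(R)(R+1-r)_+$ for $r\ge R$. Then $U=0$ for $r\ge R+1$, and
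\begin{gather*}
 -\Delta_pU=m_j^q\ \text{ for }r<R,\qquad-\Delta_pU\ge-\eps^\delta\ \text{ and }\ U\le\eps\ \text{ for }R<r<R+1,\\
 U(0)\le\eps+R(m_j^qC_jR)^{1/\delta}=\eps+m_j/2,\qquad U(a)\ge(R-a-2)\big(m_j^qV(a)R\big)^{1/\delta}.
\end{gather*}
Moreover, $W$ is a constant times $R^D$, and the constant does not depend on $R$. By the hypothesis on $v$, we can choose $R$ so large that
\[
 m_j\ge6\eps,\qquad U(a)\ge m_{j-1},\qquad C_j+2W+3\le v(R).
\]
The last inequality gives $V\le v$ on $[R_j,R_{j+1}]$. Hence the resulting model belongs to $\cM(v)$.

For $j-1\le t<j$ set
\[
 u=\eps(2+t-j)\,z(r)+U(r),\qquad z(r)=\min\{1,(R+2-r)_+^s\}.
\]
We check \eqref{eq:P} region by region.
\begin{itemize}
\item For $r<R$, we have $u\le3\eps+m_j/2\le m_j$, so $u_t-\Delta_pu\ge m_j^q\ge u^q$.
\item For $R<r<R+1$, we have $u\le3\eps$, so $u_t-\Delta_pu\ge\eps-\eps^\delta\ge u^q$.
\item For $r>R+1$, we have $\Delta_pz=C_sz$, so $u_t-\Delta_pu\ge(\eps-C_s(2\eps)^\delta)z\ge u^q$.
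\end{itemize}
The flux is continuous except at $r=R+1$, where the corner is concave and adds a positive measure to $-\Delta_pu$. At $t=j-1$ the function jumps upward, because $U(a)\ge m_{j-1}$; this adds a positive measure to $u_t$. Thus $u$ is a nonzero global supersolution, and it is bounded in finite time. So \eqref{eq:P3} is necessary.

\subsection{The elliptic problem for \texorpdfstring{$q<p-1$}{q<p-1}}
Suppose that \eqref{eq:E3} fails. Put $h=\log(2+v)$; then $\sum_i(2^{ip}/h(2^i))^{1/\delta}<\infty$. The nondecreasing function $k(r)=\inf_{s\ge r}h(s)/s$ satisfies
\[
 \int_1^\infty k^{-1/\delta}\dd r\le\sum_{j\ge0}2^j\sum_{i\ge j}\Big(\frac{2^{i+1}}{h(2^i)}\Big)^{1/\delta}<\infty.
\]
Mollify $k$ to obtain a smooth $\tilde k$ with $k(r-1)\le\tilde k(r)\le k(r)$ for $r\ge2$. On $[2,\infty)$, let $S$ be the derivative of $\exp(\frac12\int_2^r\tilde k)$. Since $\int_2^r\tilde k\le rk(r)\le h(r)$, we have $V\le C+\sqrt{2+v}\le v$ for large $r$.

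Also $V/S\le C/\tilde k$ on $[2,\infty)$. So \eqref{eq:radial} with $H=V$ gives a bounded positive $U$ with $-\Delta_pU=1$. As $q<\delta$, a large multiple of $1+U$ is a positive supersolution.

\subsection{Both problems for \texorpdfstring{$q=p-1$}{q=p-1}}
Suppose that $v(R)\ge\eps e^{pR}$ for large $R$. For small $r_0$, choose $S$ Euclidean on $(0,r_0]$, with $p\le S'/S\le(n-1)/r$ on $[r_0,2r_0]$ and $S'/S=p$ on $[2r_0,\infty)$. Then $S'\ge pS$ everywhere, and for large $r$,
\[
 V\le S/p\le C r_0^{n-1}e^{pr}\le\eps e^{pr},
\]
provided $r_0$ is small enough. The function $u=e^{-r}$ satisfies $-\Delta_pu=(S'/S-\delta)u^\delta\ge u^\delta$, and its flux vanishes at the pole. It is a bounded supersolution of both \eqref{eq:E} and \eqref{eq:P}.

\subsection{Regular minorants and the elliptic problem for \texorpdfstring{$q>p-1$}{q>p-1}}
Write $d=q-\delta>0$.

\begin{lemma}\label{lem:reg}
Let $N,\gamma>0$, and suppose that $\int^\infty(R^N/v(R))^\gamma\dd R/R<\infty$. For every small $\eps>0$ there is a model in $\cM(v)$ with
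\[
 S(r)=r^{N-1}h(\log r)^{-1/\gamma}\quad(r\ge1),\qquad h>0,\qquad|h'|\le\eps h,\qquad\int_0^\infty h<\infty.
\]
On this model $V(r)$ is comparable to $rS(r)$, and $V(2r)\le CV(r)$, for all $r>0$.
\end{lemma}
\begin{proof}
The function $g(s)=(e^{Ns}/v(e^s))^\gamma$ is integrable on $(0,\infty)$. Monotonicity of $v$ gives $g(s')\ge e^{-N\gamma}g(s)$ for $s-1\le s'\le s$. Put
\[
 h(s)=C_1\int_0^\infty\frac{g(s')\dd s'}{\cosh\eps(s-s')}.
\]
Then $h$ is smooth and integrable, $|h'|\le\eps h$, and $h(s)\ge cC_1g(s)$ for $s\ge1$.

On $[1,\infty)$, the derivative of $\log(rS)$ with respect to $\log r$ lies between $N-\eps/\gamma>0$ and $N+\eps/\gamma$. This gives the two regularity assertions. It also gives $V(r)\le V(1)+CC_1^{-1/\gamma}v(r)$ for $r\ge e$, with $C$ independent of $C_1$. Choose $C_1$ large.
\end{proof}

If \eqref{eq:E1} fails, apply the lemma with $N=pq/d$ and $\gamma=d/\delta$. Since $N>p$, for small $\eps$ the function $G(r)=\int_r^\infty S^{-1/\delta}$ is at most $CrS(r)^{-1/\delta}$ on $[1,\infty)$. There we have
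\[
 G^qS\le Cr^qS^{-\gamma}=Cr^{-1}h(\log r).
\]
Hence, with $f=\min\{1,G\}^q$, the function $H(r)=\int_0^rfS$ is bounded. The function $U$ in \eqref{eq:radial} therefore satisfies $0<U\le C\min\{1,G\}$ and $-\Delta_pU=f\ge cU^q$. A small multiple of $U$ is a positive supersolution. This completes the proof of Theorem~\ref{thm:E}.

\subsection{The parabolic problem for \texorpdfstring{$q>\max\{1,p-1\}$}{q>max(1,p-1)}}
If \eqref{eq:P1} fails, apply Lemma~\ref{lem:reg} with $N=p/d$ and $\gamma=d$. The model has infinite volume, and the numbers $V_k=V(2^k)$ satisfy
\begin{equation}\label{eq:sum}
 \sum_k2^{kp}V_k^{-d}<\infty.
\end{equation}
We first estimate a solution of the equation without reaction.

The functional $\mathcal D(f)=\frac1p\int|\nabla f|^p$ is convex and lower semicontinuous on $L^2(M)$. By \cite[Chapters III and IV]{Bre}, each $z_0\in C_c^\infty(M)$ generates a solution of $z_t=\Delta_pz$ with $z\in W^{1,2}(0,T;L^2(M))$ for all $T$ and $\mathcal D(z(t))\le\mathcal D(z_0)$. This solution is the $L^2$ limit of iterated resolvents of $\partial\mathcal D$. Take $z_0\ne0$ in the closed set
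\[
 \mathcal C=\Big\{f\in L^2(M)\text{ radial and nonincreasing}:\ 0\le f\le2/V_0,\ \int f\le1\Big\}.
\]

The resolvents preserve $\mathcal C$. Indeed, let $f\in\mathcal C$ and let $g$ minimize $\lambda\mathcal D(g)+\frac12\|g-f\|_2^2$. Uniqueness shows that $g$ is radial, and truncation gives $0\le g\le2/V_0$. Testing with $\min\{1,g/\eps\}$ and letting $\eps\to0$ gives $\int g\le\int f$. The flux $Q=S|g'|^{p-2}g'$ satisfies $\lambda Q(r)=\int_0^r(g-f)S$. On a component $(r_1,r_2)$ of $\{Q>0\}$, the function $g-f$ is increasing, and it is positive because $Q(r_1)=0$. Thus $Q$ increases and $r_2=\infty$. Then $g$ is positive and increasing on $(r_1,\infty)$, contradicting $\int g\le1$. So $g$ is nonincreasing.

It follows that $z(t)\in\mathcal C$, and in particular $z(r,t)\le1/V(r)$. Choose $A$ with $2V_{k+1}\le AV_k$ for all $k$. Put $t_0=0$, and suppose that $z(t_k)\le2/V_k$. With $R=2^{k+1}$, set
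\[
 T=C_2R^pV(R)^{p-2},\qquad t_{k+1}=t_k+T,
\]
and consider on $B_R\times[t_k,t_{k+1}]$ the function
\[
 b(r,t)=\frac1{V(R)}\Big(1+A\,\frac{t_{k+1}-t}T\Big)+\int_r^R\Big(\frac{A\,V(s)}{TV(R)S(s)}\Big)^{1/\delta}\dd s.
\]
It solves $b_t=\Delta_pb$. Since $V(s)\le CsS(s)$, the integral is at most $1/V(R)$ if $C_2$ is large, independently of $k$. Also $b\ge z$ on the parabolic boundary, so testing the difference of the equations with $(z-b)_+$ gives $z\le b$. Therefore
\[
 z\le(A+2)/V_{k+1}\ \text{ on }M\times[t_k,t_{k+1}],\qquad z(t_{k+1})\le2/V_{k+1}.
\]
If the $t_k$ converge, $z$ vanishes from their limit onward. In either case, \eqref{eq:sum} shows that $\|z(\tau)\|_\infty^{q-1}\le m(\tau)$ for a bounded function $m$ that is integrable on $(0,\infty)$.

Finally we use Weissler's device of multiplying by a function of time~\cite{Wei}, combined with a change of time. Put
\[
 a(\tau)=\Big(1+d\int_\tau^\infty m\Big)^{-1/d},\qquad\frac{\dd\tau}{\dd t}=a(\tau)^{p-2},\qquad\tau(0)=0.
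\]
The function $a$ lies between two positive constants, so $t\mapsto\tau$ is a bi-Lipschitz map of $[0,\infty)$ onto itself. Since $a'=a^{1+d}m$, the function $u(x,t)=a(\tau)z(x,\tau)$ satisfies
\[
 u_t-\Delta_pu=a^qmz\ge u^q.
\]
It is a nonzero bounded global supersolution. This completes the proof of Theorem~\ref{thm:P}.

\subsection{Limitations}
Theorems~\ref{thm:E} and~\ref{thm:P} classify volume bounds. When a condition fails, they produce a supersolution on some manifold obeying the bound, not on every such manifold.

One question about solution classes remains open. For $1<q<p-1$, the critical degree $pq/(p-1-q)$ is exact for supersolutions that are bounded in finite time. For supersolutions that may be unbounded at spatial infinity, Theorem~\ref{thm:B} and Section~6.1 show only that the critical degree lies between $p(q-1)/(p-1-q)$ and $pq/(p-1-q)$. We do not know whether the upper value is the correct one in that larger class.

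\end{document}
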